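\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Co}{Co}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Lifting in arbitrary Coxeter groups]{The generalized lifting property in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

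\begin{abstract}
Caselli and Sentinelli proved that the generalized lifting property holds for all Bruhat intervals of a Coxeter group exactly when the group is finite and simply-laced. We extend their lifting theorem to every Coxeter group in two ways. First, the root of a minimal reflection of an interval always lies in the cone generated by the labels of each maximal chain. The same method solves a problem of Caselli, D'Adderio and Marietti. Second, the property itself can be tested in length two: an interval has it as soon as all its subintervals of length two do.
\end{abstract}

\maketitle

\section{Introduction}

Let $u<v$ be elements of a Coxeter group $W$. Say that a reflection $t$ \emph{lifts} the Bruhat interval $[u,v]$ if
\[
u\lhd ut\leq v\qquad\text{and}\qquad u\leq vt\lhd v,
\]
where $\lhd$ is the covering relation. An interval lifted by some reflection has the \emph{generalized lifting property} (GLP). Tsukerman and Williams \cite{TW} discovered this property while studying the faces of Bruhat interval polytopes. They considered the set $AD(u,v)$ of reflections $t$ with $u<ut$ and $vt<v$, ordered by comparing roots, and proved that in the symmetric group each minimal element of this set lifts $[u,v]$. Caselli and Sentinelli \cite[Theorems 6.3 and 6.9]{CS} extended this, case by case, to all finite simply-laced groups. They also showed that every other Coxeter group of finite rank contains an interval without the GLP.

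This restriction is felt in applications. Patimo's formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials \cite{Pat} was obtained from the GLP, and its extension to all Coxeter groups \cite{BGL} required a different method. A substitute valid in every Coxeter group is the \emph{weak} GLP of Caselli, D'Adderio and Marietti \cite[Theorem 3.5]{CDM}, recently used in \cite{Dave}. Label a covering relation $x\lhd xt$ by $t$, or by its positive root $\alpha_t$. The weak GLP says that the cone generated by the labels of the atoms of $[u,v]$ and the cone generated by the labels of the coatoms share a non-zero vector. It does not say that they share a root. In \cite[Problem 3.6]{CDM} it is asked for which intervals each of the two cones contains a generator of the other. This is checked there for finite simply-laced groups, dihedral groups and intervals of length two.

Our aim is to extend the theorem on minimal reflections to all Coxeter groups. We prove the following, with no hypothesis on $W$ or on $u<v$.
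\begin{itemize}
\item If $t$ is minimal in $AD(u,v)$, then $\alpha_t$ is a non-negative combination of the labels of \emph{every} maximal chain of $[u,v]$. In particular it lies in both cones above (Theorem \ref{chainthm}).
\item The answer to \cite[Problem 3.6]{CDM} is: for all intervals (Theorem \ref{problem}).
\item If a minimal $t$ does not lift $[u,v]$, then it labels an edge of a subinterval of length two without the GLP (Theorem \ref{criterion}). Hence all subintervals of $[u,v]$ have the GLP if and only if those of length two do (Theorem \ref{local}).
\end{itemize}
An interval of length two can fail the GLP only inside a coset of a dihedral reflection subgroup of order at least $8$. So the last result contains the lifting theorem of \cite{CS}, with a classification-free proof, as asked for there.

In \S\ref{notation} we fix the notation and describe covering relations by means of dihedral subgroups. In \S\ref{chains} we study the chains which are increasing for a reflection ordering. In \S\ref{modules} we develop the facts on modules over preprojective algebras that are needed for the first two results. The main theorems are proved in \S\ref{main}, where we also give examples showing their limits.

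\section{Notation and preliminaries}\label{notation}

We refer to \cite{BB} for the basic theory. Throughout, $(W,S)$ is a Coxeter system with Coxeter matrix $m$, length function $\ell$ and set of reflections $T$. We assume that $S$ is finite. For statements about a given interval $[u,v]$ this is no restriction, as one can pass to the parabolic subgroup generated by the letters of $v$.

Let $V$ be the standard geometric representation. It has basis $\{\alpha_s:s\in S\}$, and $s(\alpha_s)=-\alpha_s$ and $s(\alpha_r)=\alpha_r+c_{sr}\alpha_s$ for $r\neq s$, where $c_{sr}=2\cos(\pi/m(s,r))$. The positive root of $t\in T$ is $\alpha_t$. For $X\subseteq T$, the set of non-negative combinations of the $\alpha_t$ with $t\in X$ is $\cone(X)$. We write $r\preceq t$ if $\alpha_t-\alpha_r\in\cone(S)$. As in \cite{CS}, let
\[
D(w)=\{t\in T: wt<w\},\quad A(w)=T\setminus D(w),\quad AD(u,v)=A(u)\cap D(v).
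\]
Since $|D(w)|=\ell(w)$, the set $AD(u,v)$ is finite, and it is non-empty if $u<v$. The word \emph{minimal}, applied to reflections, always refers to $\preceq$.

Let $\hgt$ be the linear form on $V$ with value $1$ on each simple root, and put $\theta_w=\hgt\circ\, w$. Then
\begin{equation}\label{signs}
\theta_w(\alpha_t)<0\ \text{ if } t\in D(w),\qquad \theta_w(\alpha_t)>0\ \text{ if } t\in A(w).
\end{equation}

The \emph{label} of $x\lhd y$ is $x^{-1}y\in T$. We put
\[
\At(u,v)=\{t\in T:u\lhd ut\leq v\},\qquad \Co(u,v)=\{t\in T:u\leq vt\lhd v\},
\]
so that $t$ lifts $[u,v]$ if and only if it belongs to both sets. We also put
\[
K(u,v)=\bigcap_{C}\ \cone(\text{labels of }C),
\]
where $C$ runs over the maximal chains of $[u,v]$. The classical lifting property \cite[Proposition 2.2.7]{BB} reads as follows.

\begin{prop}\label{lifting}
If $u<v$, every $s\in S\cap AD(u,v)$ lifts $[u,v]$.
\end{prop}

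We now recall some results of Dyer \cite{D90,D91}. Given two distinct reflections, consider all reflections whose roots lie in the plane spanned by their two roots. These are the reflections of a dihedral group $W'$, called a \emph{maximal dihedral subgroup}. Let $2m$ be its order, $2\leq m\leq\infty$. The group $W'$ has two \emph{canonical} Coxeter generators $a,b$, and its reflections are
\[
a_k=(ab)^{k-1}a,\qquad b_k=(ba)^{k-1}b\qquad(1\leq k\leq m),
\]
where $a_k=b_{m+1-k}$ if $m$ is finite. We need three facts.
\begin{enumerate}
\item[(D1)] If $t\in W'\cap T$ is not canonical, then $\alpha_t=\lambda\alpha_a+\mu\alpha_b$ with $\lambda,\mu\geq1$. So $a\prec t$ and $b\prec t$. By \eqref{signs}, a set $D(w)$ or $A(w)$ which contains $t$ contains $a$ or $b$.
\item[(D2)] The rays of the positive roots of $W'$ occur in the plane in the order $a_1,a_2,\dots,b_2,b_1$.
\item[(D3)] Each left coset of $W'$ has a unique element $z$ of minimal length. For $y\in W'$, the set $D(zy)\cap W'$ is the set $D(y)$ computed in the Coxeter system $(W',\{a,b\})$; see \cite[Theorem 1.4]{D91}.
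\end{enumerate}
When $W'$ is understood we write $D'(x)=D(x)\cap W'$. By (D3), this set is $\{a_1,\dots,a_k\}$ or $\{b_1,\dots,b_k\}$ for some $k\geq0$. Moreover $y\mapsto zy$ is order preserving for the two Bruhat orders. Hence, if $zy\lhd zyt$ with $t\in W'$, then $yt$ covers $y$ in $W'$. In a dihedral group a cover is obtained by adding a letter on the left or on the right, and this gives the next lemma.

\begin{lem}\label{covers}
Let $x\lhd xt$ with $t\in W'$, and let $D'(x)=\{a_1,\dots,a_k\}$. Then $k<m$ and one of the following holds:
\begin{enumerate}
\item $t=a_{k+1}$ and $D'(xt)=\{a_1,\dots,a_{k+1}\}$;
\item $t=b$ and $D'(xt)=\{b_1,\dots,b_{k+1}\}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{crossing}
Let $x\lhd xr$ and $t\in AD(x,xr)\setminus\{r\}$. In the maximal dihedral subgroup containing $r$ and $t$, the reflection $r$ is canonical and $t$ is not. The other canonical generator lies in $D(x)\cap A(xr)$.
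\end{lem}
\begin{proof}
Name the generators so that $D'(x)=\{a_1,\dots,a_k\}$. The set $D'(xr)\setminus D'(x)$ has at least two elements. So case (2) of Lemma \ref{covers} occurs, with $k\geq1$ and $k+1<m$. Thus $r=b$ and $a\in D(x)\cap A(xr)$, and $t$ is neither $a$ nor $b$.
\end{proof}

\begin{lem}\label{nested}
Suppose that $AD(u,v)$ meets $W'$ but contains no canonical generator of $W'$. Then the generators can be named so that
\[
D'(u)=\{a_1,\dots,a_i\},\qquad D'(v)=\{a_1,\dots,a_j\},\qquad 1\leq i<j<m.
\]
This applies whenever a minimal element of $AD(u,v)$ is a non-canonical reflection of $W'$.
\end{lem}
\begin{proof}
As $D'(v)\neq\varnothing$, we may assume $a\in D(v)$, and then $a\in D(u)$. Since $A(u)$ meets $W'$, we have $b\in A(u)$, and then $b\in A(v)$. The first claim follows. The second one follows from (D1).
\end{proof}

A \emph{diamond} is an interval $[x,y]$ of length two. It has exactly two maximal chains. Let $W'$ be the maximal dihedral subgroup containing the labels of one of them. Under (D3), $x$ and $y$ correspond to the ends of a diamond of $W'$, so that $[x,y]\subseteq xW'$. We call $W'$ the \emph{group of the diamond}. We say that the diamond is \emph{skew} if one of its maximal chains has two non-canonical labels, and we call these its \emph{inner labels}.

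\begin{lem}\label{diamond}
Let $[x,y]$ be a diamond with group $W'$.
\begin{enumerate}
\item A canonical generator of $W'$ which lies in $AD(x,y)$ lifts $[x,y]$.
\item The diamond has the GLP if and only if it is not skew.
\item If it is skew, then $m\geq4$ and $|D'(y)|\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (D3) and Proposition \ref{lifting} applied in $W'$.

Suppose that $[x,y]$ is skew. By Lemma \ref{covers} we may name the generators so that
\begin{equation}\label{skew}
\begin{gathered}
D'(x)=\{a_1,\dots,a_k\},\qquad D'(y)=\{a_1,\dots,a_{k+2}\},\\ k\geq1,\qquad k+2<m.
\end{gathered}
\end{equation}
This gives (3). The two chains are labelled $(a_{k+1},a_{k+2})$ and $(b,a)$. These four labels are distinct, so the GLP fails.

Conversely, if the GLP fails, then (1) and Lemma \ref{nested} give \eqref{skew}. The chain labelled $(a_{k+1},a_{k+2})$ then shows that the diamond is skew.
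\end{proof}

\section{Increasing chains}\label{chains}

In this section we find maximal chains on which a minimal reflection is forced to appear as a label.

A linear form $f$ on $V$ is \emph{generic} if the \emph{slopes} $f(\alpha_t)/\hgt(\alpha_t)$, $t\in T$, are pairwise distinct. This excludes only countably many hyperplanes, so generic forms are dense. For generic $f$, let $<_f$ be the ordering of $T$ by slope. The slope of a positive combination of two roots lies between their slopes, so $<_f$ is a reflection ordering. Its restriction to a maximal dihedral subgroup is the order in (D2) or its reverse.

By \cite[Proposition 4.3]{D93}, every Bruhat interval has exactly one maximal chain whose labels increase, from bottom to top, in a given reflection ordering. For $<_f$ we call it the \emph{$f$-chain}.

We say that a generic $f$ is \emph{adapted} to $w$ if $f\circ w^{-1}$ is positive on the simple roots. Such forms exist, and for them every element of $D(w)$ precedes every element of $A(w)$. Orderings with this property are also used in \cite{BGL}.

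\begin{prop}\label{adapted}
Let $u=x_0\lhd\dots\lhd x_n=v$ be the $f$-chain, with labels $t_1,\dots,t_n$.
\begin{enumerate}
\item If $f$ is adapted to $u$, then $r<_ft_p$ for $r\in D(x_{p-1})$, and $r\leq_ft_p$ for $r\in D(x_p)$. In particular $t_q\in A(x_p)$ for $p<q$.
\item If $f$ is adapted to $v$, then $r>_ft_p$ for $r\in A(x_p)$, and $r\geq_ft_p$ for $r\in A(x_{p-1})$. In particular $t_q\in D(x_p)$ for $p\geq q$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The first inequality holds for $p=1$, because $t_1\in A(u)$. Assume it for some $p$, and let $r\in AD(x_{p-1},x_p)\setminus\{t_p\}$. By Lemma \ref{crossing}, $r$ lies between $t_p$ and an element of $D(x_{p-1})$, so $r<_ft_p$. This proves the second inequality for $p$, and hence the first one for $p+1$.

(2) The first inequality holds for $p=n$, because $t_n\in D(v)$. Assume it for some $p$. By Lemma \ref{crossing}, any $r\in AD(x_{p-1},x_p)\setminus\{t_p\}$ lies between $t_p$ and an element of $A(x_p)$, so $r>_ft_p$. This proves the second inequality for $p$, and hence the first one for $p-1$.
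\end{proof}

\begin{prop}\label{appears}
Let $t$ be minimal in $AD(u,v)$. Suppose that the labels of a maximal chain of $[u,v]$ all lie in $A(u)$, or all lie in $D(v)$. Then $t$ is one of them.
\end{prop}
\begin{proof}
Write the chain as $x_0\lhd\dots\lhd x_n$, with labels $t_1,\dots,t_n$.

Suppose that the labels lie in $A(u)$. Let $p$ be the largest index such that $AD(x_{p-1},x_p)$ contains a reflection $r\preceq t$ with $r\in D(v)$. There is such an index, since $t\in AD(x_0,x_n)$. Assume $r\neq t_p$. By Lemma \ref{crossing}, $r$ is non-canonical in a maximal dihedral subgroup with canonical generators $t_p$ and $r'$, where $r'\in D(x_{p-1})\cap A(x_p)$. By (D1), $t_p\prec t$ and $r'\prec t$, and one of $t_p,r'$ lies in $D(v)$. It is not $t_p$, by the minimality of $t$. So $r'\in AD(x_p,v)$, and therefore $r'\in AD(x_{q-1},x_q)$ for some $q>p$. This contradicts the choice of $p$. Hence $r=t_p\in AD(u,v)$, and $t_p=t$ by minimality.

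Suppose that the labels lie in $D(v)$. Let $p$ be the smallest index such that $AD(x_{p-1},x_p)$ contains a reflection $r\preceq t$ with $r\in A(u)$. If $r\ne t_p$, define $r'$ as before. One of $t_p,r'$ lies in $A(u)$, and by minimality it is not $t_p$. So $r'\in AD(u,x_{p-1})$, which contradicts the choice of $p$. Again $r=t_p=t$.
\end{proof}

The next proof adapts the separation argument of \cite[Theorem 3.5]{CDM}.

\begin{prop}\label{separation}
If $u<v$, then $K(u,v)\subseteq\cone(\At(u,v))\cap\cone(\Co(u,v))$.
\end{prop}
\begin{proof}
Let $\gamma\notin\cone(\At(u,v))$. This cone is finitely generated, so some linear form $f$ is non-negative on it and has $f(\gamma)<0$. After adding a small multiple of $\hgt$ and perturbing, we may assume that $f$ is generic and positive on the roots of $\At(u,v)$. The first label of the $f$-chain has positive slope, hence so do all its labels. Therefore $\gamma\notin K(u,v)$. For $\Co(u,v)$, use the last label of the $(-f)$-chain in the same way.
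\end{proof}

\section{Preprojective algebras}\label{modules}

To handle arbitrary maximal chains we realize roots as dimension vectors, and filter modules along a chain. The tools are known. The reflection functors are those of \cite{BIRS,BK}. The classes $\cT_w$ and $\cF_w$ are versions of the torsion pairs of \cite{BIRS}, in the numerical form of \cite{BKT}. In types $A$, $D$, $E$, the intersections $\cF_u\cap\cT_v$ were introduced by Leclerc \cite{Lec}, and Enomoto \cite{Eno} related the case $u=e$ to the elements covered by $v$. The unfolding of a Coxeter graph goes back to Lusztig \cite{Lus}; see \cite{Heng,Weg} for constructions like the one below. Our setting differs slightly from these sources, so we prove all that we use.

Let $P$ be the set of pairs $p=\{s,r\}\subseteq S$ such that $m_p:=m(s,r)$ satisfies $4\leq m_p<\infty$. Let $X=\prod_{p\in P}\{1,\dots,m_p-1\}$, which is a single point if $P$ is empty. We define a graph with vertex set $I=S\times X$. For $s\neq r$, the vertices $(s,\xi)$ and $(r,\eta)$ are joined by
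\begin{itemize}
\item one edge, if $m(s,r)=3$ and $\xi=\eta$;
\item two edges, if $m(s,r)=\infty$ and $\xi=\eta$;
\item one edge, if $p=\{s,r\}\in P$, $|\xi_p-\eta_p|=1$, and all other coordinates of $\xi$ and $\eta$ agree.
\end{itemize}
There are no other edges. In particular there are none inside $I_s=\{s\}\times X$. The \emph{weight} of $i=(s,\xi)$ is
\[
d_i=\prod_{p\in P}\frac{\sin(\xi_p\pi/m_p)}{\sin(\pi/m_p)}\ \geq 1 .
\]
Each $I_s$ contains a vertex of weight $1$. The identity $\sin((k-1)\omega)+\sin((k+1)\omega)=2\cos(\omega)\sin(k\omega)$ gives, for $j\in I_r$ and $s\neq r$,
\begin{equation}\label{weights}
\sum d_i=c_{sr}\,d_j,
\end{equation}
where the sum is over the edges joining $j$ to a vertex $i\in I_s$.

Replace each edge by two opposite arrows $h,\bar h$, and choose signs $\varepsilon(h)=-\varepsilon(\bar h)\in\{\pm1\}$. A \emph{module} $M$ consists of finite-dimensional complex vector spaces $M_i$, $i\in I$, and linear maps $M_h:M_i\to M_j$, one for each arrow $h:i\to j$, such that
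\[
\sum_{h\text{ starting at }i}\varepsilon(h)M_{\bar h}M_h=0\qquad\text{for all }i\in I.
\]
Submodules and quotients have the usual meaning. We put
\[
\delta(M)=\sum_{s\in S}\sum_{i\in I_s}d_i\dim(M_i)\,\alpha_s\in\cone(S),
\]
and we abbreviate $f(\delta(M))$ to $f(M)$ for a linear form $f$. For $w\in W$ let
\begin{align*}
\cF_w&=\{M:\theta_w(N)\geq0\text{ for all submodules }N\subseteq M\},\\
\cT_w&=\{M:\theta_w(M/N)\leq0\text{ for all submodules }N\subseteq M\}.
\end{align*}
The class $\cF_w$ is closed under submodules and $\cT_w$ is closed under quotients.

\begin{lem}\label{torsion}
For every $w\in W$, every module $M$ has a submodule $N\in\cT_w$ with $M/N\in\cF_w$.
\end{lem}
\begin{proof}
The form $\theta_w$ takes finitely many values on the submodules of $M$. Any $N$ at which it is smallest has both properties.
\end{proof}

Fix $s\in S$. For $i\in I_s$ put $\widetilde M_i=\bigoplus_{h:i\to j}M_j$, and consider the maps
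\[
\out_i=(\varepsilon(h)M_h)_h:M_i\to\widetilde M_i,\qquad \inn_i=(M_{\bar h})_h:\widetilde M_i\to M_i .
\]
The relation at $i$ says that $\inn_i\circ\out_i=0$. The relations at the vertices outside $I_s$ involve these maps only through $\varphi_i=\out_i\circ\inn_i$. Let $\cI_s$ be the class of modules for which all $\out_i$, $i\in I_s$, are injective. Let $\cS_s$ be the class for which all $\inn_i$, $i\in I_s$, are surjective.

Up to isomorphism, the modules of both classes are described by the same data:
\begin{itemize}
\item the spaces and maps away from $I_s$, and endomorphisms $\varphi_i$ of $\widetilde M_i$, satisfying the relations outside $I_s$;
\item subspaces $U_i\subseteq\widetilde M_i$ with $\im\varphi_i\subseteq U_i\subseteq\ker\varphi_i$.
\end{itemize}
For $\cI_s$ we take $M_i=U_i$, with $\out_i$ the inclusion and $\inn_i=\varphi_i$. For $\cS_s$ we take $M_i=\widetilde M_i/U_i$, with $\inn_i$ the projection and $\out_i$ induced by $\varphi_i$. This defines a bijection $\Sigma_s:\cI_s\to\cS_s$ on isomorphism classes. By \eqref{weights},
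\begin{equation}\label{reflect}
\delta(\Sigma_sM)=s(\delta(M)).
\end{equation}

Let $M\in\cI_s$. Call a family of subspaces $B=(B_j\subseteq M_j)_{j\notin I_s}$ \emph{stable} if it is preserved by the arrows away from $I_s$ and $\varphi_i(\widetilde B_i)\subseteq\widetilde B_i$ for all $i\in I_s$. Every submodule of $M$ or of $\Sigma_sM$ restricts to a stable family. Among the submodules restricting to a given stable $B$, there is a largest one $N(B)$ in $M$ and a smallest one $L(B)$ in $\Sigma_sM$, namely
\[
N(B)_i=U_i\cap\widetilde B_i,\qquad L(B)_i=(\widetilde B_i+U_i)/U_i\qquad(i\in I_s).
\]
We have $N(B)\in\cI_s$ and $L(B)\cong\Sigma_sN(B)$. The submodules of $\Sigma_sM$ which belong to $\cS_s$ are exactly the $L(B)$.

\begin{lem}\label{transfer}
Let $s\in S$ and $w<ws$.
\begin{enumerate}
\item We have $\cF_{ws}\subseteq\cI_s$ and $\cT_w\subseteq\cS_s$. Every module supported on $I_s$ lies in $\cF_w\cap\cT_{ws}$.
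\item Let $M\in\cI_s$. Then $M\in\cF_{ws}$ if and only if $\Sigma_sM\in\cF_w$, and $M\in\cT_{ws}$ if and only if $\Sigma_sM\in\cT_w$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\theta_{ws}(\alpha_s)<0<\theta_w(\alpha_s)$. The kernels of the $\out_i$ form a submodule supported on $I_s$, and the cokernels of the $\inn_i$ form a quotient supported on $I_s$. This proves (1).

By the same signs, the minimum of $\theta_{ws}$ on the submodules of $M$ is attained at some $N(B)$, and the minimum of $\theta_w$ on the submodules of $\Sigma_sM$ is attained at some $L(B)$. By \eqref{reflect}, $\theta_{ws}(N(B))=\theta_w(L(B))$ for all $B$, so the two minima have the same value $\mu$. The first two conditions in (2) both say that $\mu=0$. The last two both say that $\mu$ equals $\theta_{ws}(M)=\theta_w(\Sigma_sM)$.
\end{proof}

\begin{lem}\label{roots}
Let $w\in W$.
\begin{enumerate}
\item For every $t\in D(w)$ there is $M\in\cT_w$ with $\delta(M)=\alpha_t$.
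\item Every non-zero $M\in\cT_w$ has a submodule $L\in\cT_w$ with $\delta(L)=d\alpha_r$, where $r\in D(w)$ and $d\geq1$.
\item If $M\in\cT_w$, then $\delta(M)\in\cone(D(w))$. In particular $\theta_w(M)<0$ unless $M=0$, and $\cF_w\cap\cT_w=\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) and (2) by induction on the length. They hold for $e$, since $D(e)=\varnothing$ and $\cT_e=\{0\}$. Assume them for $w$, and let $w<ws$ with $s\in S$. The roots of $D(ws)$ are $\alpha_s$ and the $s(\alpha_r)$ with $r\in D(w)$.

A one-dimensional module at a vertex of weight $1$ in $I_s$ realizes $\alpha_s$. If $M'\in\cT_w$ realizes $\alpha_r$, then by Lemma \ref{transfer} we have $M'\cong\Sigma_sM$ with $M\in\cT_{ws}$, and $M$ realizes $s(\alpha_r)$. This proves (1) for $ws$.

Let $0\neq M\in\cT_{ws}$. If $M\notin\cI_s$, a line in the kernel of some $\out_i$ is a submodule as in (2), with $r=s$ and $d=d_i$. Otherwise $\Sigma_sM$ is a non-zero module in $\cT_w$, so it has a submodule as in (2) for $w$. This submodule lies in $\cS_s$, so it is some $L(B)$. By Lemma \ref{transfer} and \eqref{reflect}, $N(B)$ is a submodule of $M$ as in (2) for $ws$.

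Part (3) follows from (2) by induction on the dimension, since $M/L\in\cT_w$, and from \eqref{signs}.
\end{proof}

The next two propositions connect these classes with the Bruhat order.

\begin{prop}\label{covermodule}
If $x\lhd xt$ and $M\in\cF_x\cap\cT_{xt}$, then $\delta(M)$ is a non-negative multiple of $\alpha_t$.
\end{prop}
\begin{proof}
As $\delta(M)\in\cone(S)$, it is enough to show that $\delta(M)\in\mathbb R\alpha_t$. We use induction on $\ell(xt)$. Choose $s\in S$ with $xts<xt$.

Suppose that $xs<x$. Then $xs\lhd xts$, with label $sts$. By Lemma \ref{transfer}, $M\in\cI_s$ and $\Sigma_sM\in\cF_{xs}\cap\cT_{xts}$. By induction $s(\delta(M))\in\mathbb R\alpha_{sts}$, as required.

Suppose that $xs>x$. Then $t=s$ by Proposition \ref{lifting}, and we must show that $M$ is supported on $I_s$. Let $\overline M$ be the quotient of $M$ by the kernels of the $\out_i$, $i\in I_s$. Then $\overline M\in\cI_s\cap\cT_{xs}$, so $\Sigma_s\overline M\in\cT_x$. Let $M'$ be the submodule of $M$ with $M'_j=M_j$ for $j\notin I_s$ and $M'_i=\im(\inn_i)$ for $i\in I_s$. Outside $I_s$ the modules $M'$ and $\Sigma_s\overline M$ have the same spaces as $M$. For $i\in I_s$, the relation $\inn_i\circ\out_i=0$ gives
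\[
\dim M'_i\leq\dim\bigl(\widetilde M_i/\im(\out_i)\bigr)=\dim(\Sigma_s\overline M)_i.
\]
Since $M\in\cF_x$ and $\theta_x(\alpha_s)>0$, we obtain $0\leq\theta_x(M')\leq\theta_x(\Sigma_s\overline M)$. By Lemma \ref{roots}(3), $\Sigma_s\overline M=0$. Hence $M_j=0$ for all $j\notin I_s$.
\end{proof}

\begin{prop}\label{filtration}
If $u\leq v$ and $M\in\cF_u\cap\cT_v$, then $\delta(M)\in K(u,v)$.
\end{prop}
\begin{proof}
Let $u=x_0\lhd\dots\lhd x_n=v$ be a maximal chain. We show by induction on $n$ that $\delta(M)$ lies in the cone of its labels. If $n=0$, then $M=0$ by Lemma \ref{roots}(3). Otherwise, Lemma \ref{torsion} gives $N\subseteq M$ with
\[
N\in\cF_u\cap\cT_{x_1},\qquad M/N\in\cF_{x_1}\cap\cT_v.
\]
Apply Proposition \ref{covermodule} to $N$ and the induction hypothesis to $M/N$.
\end{proof}

\section{The generalized lifting property}\label{main}

The basic counterexample to the GLP already suggests what remains true in general.

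\begin{ex}\label{dihedral}
Let $a,b\in S$ with $m(a,b)\geq4$, as in \cite[Example 6.1]{CS}. The interval $[a,aba]$ is a skew diamond, and its maximal chains are labelled $(a_2,a_3)$ and $(b,a)$. Neither element of $AD(a,aba)=\{a_2,a_3\}$ lifts the interval. Both roots, however, lie in the cone of the labels of each chain.
\end{ex}

\begin{thm}[Cone property]\label{chainthm}
Let $(W,S)$ be any Coxeter system, let $u<v$, and let $t$ be minimal in $AD(u,v)$. Then $\alpha_t$ lies in the cone of the labels of every maximal chain of $[u,v]$. In particular,
\[
\alpha_t\in\cone(\At(u,v))\cap\cone(\Co(u,v)).
\]
\end{thm}
\begin{proof}
By Lemma \ref{roots}(1) there is $M\in\cT_v$ with $\delta(M)=\alpha_t$. By Lemma \ref{torsion} there is $N\subseteq M$ with $N\in\cT_u$ and $M/N\in\cF_u$. Since $\theta_u(M)>0$, we have $N\neq M$. So $M/N$ is a non-zero module in $\cT_v$. By Lemma \ref{roots}(2) it has a submodule $L\in\cT_v$ with $\delta(L)=d\alpha_r$, where $r\in D(v)$ and $d\geq1$.

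Being a submodule of $M/N$, the module $L$ lies in $\cF_u$. Hence $r\in A(u)$ by \eqref{signs}. Being a subquotient of $M$, it satisfies $\alpha_t-d\alpha_r\in\cone(S)$. Hence $r\preceq t$, and $r=t$ by minimality. Proposition \ref{filtration} applied to $L$ gives $\alpha_t\in K(u,v)$. The last claim follows from Proposition \ref{separation}.
\end{proof}

\begin{oss}
By \eqref{signs}, a reflection whose root lies in both cones belongs to $AD(u,v)$. So the minimal elements of $AD(u,v)$ correspond exactly to the minimal roots in the intersection of the two cones. For the symmetric group, Theorem \ref{chainthm} says that if the transposition $(i,j)$ is minimal, then \emph{every} maximal chain has among its labels $(i,k_1),(k_1,k_2),\dots,(k_h,j)$ for some $i<k_1<\dots<k_h<j$, where $h\geq 0$.
\end{oss}

The number of roots needed in Theorem \ref{chainthm} cannot be bounded independently of the rank, even for finite groups.

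\begin{ex}
Let $W$ be the group of signed permutations of type $B_n$, $n\geq 2$, with simple roots $e_1$ and $(e_{i+1}-e_i)/\sqrt2$. In window notation, let
\[
u=[-(n-1),\dots,-1,n],\qquad v=[-n,\dots,-1].
\]
Then $D(u)\subset D(v)$, so $u<v$. The roots of $AD(u,v)$ are $e_n$ and the $(e_i+e_n)/\sqrt2$ with $i<n$. Their coefficients on the simple root $e_1$ are $1$ and $\sqrt2$ respectively, so $e_n$ is minimal. Up to scalars, the remaining roots of $A(u)$ are the $e_j-e_i$ with $i<j$. By Lemma \ref{covers} and (D2), the root of an element of $\At(u,v)$ is not a positive combination of two other roots of $A(u)$. It is therefore proportional to one of the $n$ independent vectors on the right of
\[
2e_n=(e_1+e_n)+(e_2-e_1)+\dots+(e_n-e_{n-1}).
\]
So all $n$ of them are needed to express $e_n$.
\end{ex}

The following theorem solves \cite[Problem 3.6]{CDM}.

\begin{thm}\label{problem}
Let $(W,S)$ be any Coxeter system and let $u<v$. There are $r\in\At(u,v)$ and $t\in\Co(u,v)$ whose roots lie in $K(u,v)$. In particular,
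\[
\alpha_r\in\cone(\Co(u,v))\qquad\text{and}\qquad\alpha_t\in\cone(\At(u,v)).
\]
\end{thm}
\begin{proof}
By Propositions \ref{filtration} and \ref{separation}, it is enough to find $r$ and $t$ whose roots have the form $\delta(M)$ with $M\in\cF_u\cap\cT_v$.

We find $r$ by induction on $\ell(v)$. Choose $s\in S$ with $vs<v$. If $us>u$, take $r=s$ and a one-dimensional module at a vertex of weight $1$ in $I_s$. If $us<u$, then $us<vs$. By induction there are $r'\in\At(us,vs)$ and $M'\in\cF_{us}\cap\cT_{vs}$ with $\delta(M')=\alpha_{r'}$. By Lemma \ref{transfer}, $M'\cong\Sigma_sM$ with $M\in\cF_u\cap\cT_v$. Since $s(\alpha_{r'})=\delta(M)$ is positive, we have $r'\neq s$ and $\delta(M)=\alpha_r$, where $r=sr's$.

It remains to check that $r\in\At(u,v)$. Let $z=usr'$, so that $us\lhd z\leq vs$. If $zs<z$, Proposition \ref{lifting} gives $z=u$, that is $r'=s$. So $zs>z$, and Proposition \ref{lifting} gives $u\lhd zs\leq v$. As $zs=ur$, we are done.

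To find $t$, let $f$ be adapted to $u$, and let $t$ be the last label of the $f$-chain. Then $t\in\Co(u,v)$. Let $\sigma$ be its slope and $g=f-\sigma\hgt$, so that $g(\alpha_t)=0$. By Proposition \ref{adapted}(1), $g$ is negative on the roots of $D(u)$ and non-positive on those of $D(v)$. Take $M\in\cT_v$ with $\delta(M)=\alpha_t$, and $N\subseteq M$ with $N\in\cT_u$ and $M/N\in\cF_u$. By Lemma \ref{roots}(3), $g(M/N)\leq0$, and $g(N)<0$ unless $N=0$. These two numbers add up to $g(\alpha_t)=0$. Hence $N=0$ and $M\in\cF_u\cap\cT_v$.
\end{proof}

We now turn to the GLP itself. The rest of the paper does not depend on \S\ref{modules}. The proof below moves an edge labelled $t$ through a sequence of diamonds; compare \cite[\S5]{Pat} for types $A$, $D$, $E$.

\begin{thm}[Lifting criterion]\label{criterion}
Let $(W,S)$ be any Coxeter system, let $u<v$, and let $t$ be minimal in $AD(u,v)$. The following are equivalent.
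\begin{enumerate}
\item The reflection $t$ lifts $[u,v]$.
\item We have $u\lhd ut$ and $vt\lhd v$.
\item In each maximal dihedral subgroup containing $t$, either $t$ is canonical or it is the only element of $AD(u,v)$.
\item No skew diamond contained in $[u,v]$ has $t$ and another element of $AD(u,v)$ as its inner labels.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (3) implies (4).

(2) implies (3). Let $t$ be non-canonical in $W'$, and use the notation of Lemma \ref{nested}. By Lemma \ref{covers}, $u\lhd ut$ forces $t=a_{i+1}$, and $vt\lhd v$ forces $t=a_j$. So $j=i+1$.

(4) implies (1). Let $f$ be adapted to $u$, and let $u=x_0\lhd\dots\lhd x_n=v$ be the $f$-chain, with labels $t_1,\dots,t_n$. These lie in $A(u)$ by Proposition \ref{adapted}(1), so $t=t_q$ for some $q$ by Proposition \ref{appears}. We show by descending induction that
\[
x_p\lhd x_pt\leq v\qquad\text{for }0\leq p\leq q-1.
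\]
This is clear for $p=q-1$. Assume it for some $p\geq1$. The chain $x_{p-1}\lhd x_p\lhd x_pt$ has labels $t_p<_ft$. Let $W'$ be the group of the diamond $[x_{p-1},x_pt]\subseteq[u,v]$.

Suppose that $t$ is not canonical in $W'$. In the notation of Lemma \ref{nested}, $t=a_k$ with $i<k\leq j$. Since $a\in D(u)$ and $b\in A(u)$, we have $a<_fb$. So $t_p<_ft$ means that $t_p=a_h$ with $h<k$, and $t_p\in A(u)$ gives $h>i$. Thus $t_p$ is non-canonical and lies in $AD(u,v)$, contrary to (4).

Hence $t$ is canonical in $W'$. By Proposition \ref{adapted}(1), $t\in AD(x_{p-1},x_pt)$, so Lemma \ref{diamond}(1) gives $x_{p-1}\lhd x_{p-1}t\leq x_pt\leq v$. This completes the induction, and for $p=0$ we obtain $u\lhd ut\leq v$.

Now let $f$ be adapted to $v$, and let $x_p$ and $t_p$ refer to the new $f$-chain. Its labels lie in $D(v)$, so again $t=t_q$ for some $q$. We show by induction that
\[
u\leq x_pt\lhd x_p\qquad\text{for }q\leq p\leq n.
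\]
This is clear for $p=q$. Assume it for some $p<n$. The chain $x_pt\lhd x_p\lhd x_{p+1}$ has labels $t<_ft_{p+1}$. Let $W'$ be the group of the diamond $[x_pt,x_{p+1}]\subseteq[u,v]$.

If $t$ is not canonical in $W'$, write $t=a_k$ as before. Since $a\in D(v)$ and $b\in A(v)$, we have $a<_fb$. As $t_{p+1}\in D(v)$, it follows that $t_{p+1}=a_h$ with $k<h\leq j$. This reflection is non-canonical and lies in $AD(u,v)$, contrary to (4). So $t$ is canonical. By Proposition \ref{adapted}(2), $t\in AD(x_pt,x_{p+1})$, and Lemma \ref{diamond}(1) gives $x_pt\leq x_{p+1}t\lhd x_{p+1}$. For $p=n$ we obtain $u\leq vt\lhd v$.
\end{proof}

Theorem \ref{criterion} does not decide the GLP for a single interval, because an interval may be lifted by non-minimal reflections only.

\begin{ex}
Let $W$ be of type $H_3$, with $m(s_1,s_2)=3$ and $m(s_2,s_3)=5$. Write $\alpha_i=\alpha_{s_i}$ and $\tau=2\cos(\pi/5)$. Take $u=s_1s_3$ and $v=s_2s_1s_2s_3s_2s_3$. The roots of $AD(u,v)$ are
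\begin{gather*}
\alpha_2+\tau\alpha_3,\qquad \tau\alpha_2+\alpha_3,\qquad \tau\alpha_2+\tau\alpha_3,\\
\alpha_1+\tau^2\alpha_2+\tau^2\alpha_3,\qquad \alpha_1+\alpha_2+\tau\alpha_3 .
\end{gather*}
The minimal ones are the first two. Both are non-canonical in $\langle s_2,s_3\rangle$, so neither reflection lifts $[u,v]$. The reflection $t$ in the last root does, since $ut=s_2s_1s_3$ and $vt=s_1s_2s_3s_2s_3$.
\end{ex}

Once subintervals are taken into account, however, the criterion is exact.

\begin{thm}[Local generalized lifting property]\label{local}
Let $[u,v]$ be a Bruhat interval in any Coxeter group. The following are equivalent.
\begin{enumerate}
\item Every subinterval of $[u,v]$ of positive length has the GLP.
\item Every subinterval of $[u,v]$ of length two has the GLP.
\item The interval $[u,v]$ contains no skew diamond.
\item Whenever $u\leq x<y\leq v$, every minimal element of $AD(x,y)$ lifts $[x,y]$.
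\end{enumerate}
\end{thm}
\begin{proof}
Clearly (4) implies (1), and (1) implies (2). By Lemma \ref{diamond}(2), (2) implies (3). By Theorem \ref{criterion} applied to $[x,y]$, (3) implies (4).
\end{proof}

If $W$ is finite and simply-laced, twice the cosine of the angle between two roots is an integer. So every maximal dihedral subgroup has $m\leq3$, and there are no skew diamonds. Theorem \ref{local} then gives \cite[Theorem 6.3]{CS}. For all other groups, it shows that the failure of the GLP found in \cite[Theorem 6.9]{CS} already occurs in length two. Finally, for finite groups we can replace the whole group by any lower interval.

\begin{cor}
Let $W$ be finite and $v\in W$. Every subinterval of $[e,v]$ of positive length has the GLP if and only if $srs\not\leq v$ for all $s,r\in S$ with $m(s,r)\geq4$.
\end{cor}
\begin{proof}
The condition is necessary by Example \ref{dihedral}. Assume that it holds, and that $[e,v]$ contains a skew diamond. By Lemma \ref{diamond}(3) there is $y\leq v$ such that $D(y)$ has three elements in a maximal dihedral subgroup $W'$ with $m\geq4$. The group $W'$ lies in one irreducible component of $W$, and we replace $W$ and $y$ by their components there.

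By the remark above, $W$ is not simply-laced. So its Coxeter graph is a tree with exactly one edge $\{s,r\}$ of label at least $4$. Removing this edge splits $S$ into simply-laced parts $J_1\ni s$ and $J_2\ni r$. A reduced word for $y$ has no subword $srs$ or $rsr$, so we may assume that every $s$ in it precedes every $r$. Commuting letters gives $y=y_1y_2$, with $y_1\in W_{J_1}$, $y_2\in W_{J_2}$ and $\ell(y)=\ell(y_1)+\ell(y_2)$. Hence
\[
D(y)\subseteq W_{J_2}\cup y_2^{-1}W_{J_1}y_2 .
\]
Two of the three reflections lie in the same one of these parabolic subgroups, which therefore contains $W'$. But this subgroup is finite and simply-laced, so $m\leq3$, a contradiction. The result follows from Theorem \ref{local}.
\end{proof}

\end{document}
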